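\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\He{\mathbb{H}}
\def\cB{\mathcal{B}}
\def\cK{\mathcal{K}}
\def\eps{\varepsilon}
\def\wh{\widehat}
\def\wt{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Cylindrical symmetry of ground states of the quadratic Schr\"odinger equation on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every ground state of $-\Delta_\He u+u=u^2$ on the first Heisenberg group is, after a left translation, a function of $|z|$ and $|t|$ only. No partial symmetry is assumed. We also determine the kernel of the linearized operator outside the class of symmetric functions, and deduce the same symmetry for the nonlinearity $u^p$ when $p$ is close to $2$. The main tool is a Fourier rearrangement in the angular and vertical variables, performed around an arbitrary vertical axis.
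\end{abstract}

\bigskip
\noindent\textsc{Keywords:} Heisenberg group, ground states, cylindrical symmetry, Fourier rearrangement.

\medskip
\noindent\textsc{MSC2020:} 35R03 $\cdot$ 35B06 $\cdot$ 35J61.

\section{Introduction and main results}

The positive decaying solutions of the subcritical equation
\[
-\Delta u+u=u^p\quad\text{ in }\R^N
\]
are well understood. They are radial about some point \cite{GNN}, and they are unique up to translations \cite{Kwong}. For ground states, symmetry also follows from Schwarz symmetrization, from polarization, or from the reflection arguments in \cite{Lopes,Maris}. Each of these proofs of symmetry uses the reflections of $\R^N$ across hyperplanes.

This paper concerns the corresponding problem on the first Heisenberg group. This is $\He=\C\times\R$, with points $\xi=(z,t)$, $z=x+iy$, and product
\[
(z,t)\cdot(z',t')=\big(z+z',\ t+t'+2\operatorname{Im}(z\overline{z'})\big).
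\]
The left-invariant horizontal fields and the sub-Laplacian are
\[
X=\partial_x+2y\,\partial_t,\qquad Y=\partial_y-2x\,\partial_t,\qquad \Delta_\He=X^2+Y^2 .
\]
Let $S^1$ be the Folland--Stein space of all $w\in L^2(\He)$ with $Xw,Yw\in L^2(\He)$, normed by
\[
\|w\|^2:=\int_\He |Xw|^2+|Yw|^2+|w|^2 .
\]
We consider
\begin{equation}\label{P}
-\Delta_\He u+u=u^p\quad\text{ in }\He,\qquad u>0,\qquad u\in S^1,
\end{equation}
in the subcritical range $1<p<3$. A \emph{ground state} is a solution of \eqref{P} which attains
\begin{equation}\label{Lambda}
\Lambda_p:=\inf_{w\in S^1\setminus\{0\}}\frac{\|w\|^2}{|w|_{p+1}^2},
\end{equation}
where $|\cdot|_q$ is the norm of $L^q(\He)$. Ground states exist, and they determine the best constant in the Gagliardo--Nirenberg inequality on $\He$ (see \cite{RTY}).

Problem \eqref{P} is invariant under left translations and under the group of automorphisms
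\begin{equation}\label{G}
G:=\big\{(z,t)\mapsto(e^{i\beta}z,t),\quad (z,t)\mapsto(e^{i\beta}\bar z,-t)\ :\ \beta\in\R\big\}\simeq O(2).
\end{equation}
The $G$-invariant functions are those which depend only on $|z|$ and $|t|$, and it is natural to ask whether ground states are of this form. The obstacle is that the involutions in \eqref{G} fix only a line. There is no mirror separating $\He$ into two halves, and the Euclidean methods above do not apply.

The known symmetry results either exploit conformal invariance or start from a symmetry assumption. For the critical equation $-\Delta_\He u=u^3$ and its higher-dimensional versions, the positive solutions of finite energy were classified by Jerison and Lee \cite{JL}. Frank and Lieb \cite{FL} found the extremals of the conformally invariant inequalities without using rearrangements, and the finite energy assumption was removed on $\He$ in \cite{CLMR}. The linear term in \eqref{P} destroys the conformal invariance on which these works rest. Moving planes were used by Birindelli and Prajapat \cite{BP} for solutions that are assumed to be cylindrical, and by Garofalo and Vassilev \cite{GV} for partially symmetric solutions of Yamabe-type equations. To our knowledge, the symmetry of the ground states of \eqref{P} has not been established for any exponent.

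We settle the quadratic case.

\begin{theorem}\label{thm:main}
Let $p=2$ and let $u$ be a ground state of \eqref{P}. Then there is $g\in\He$ such that the function $\xi\mapsto u(g\cdot\xi)$ depends only on $|z|$ and $|t|$.
\end{theorem}

Minimizing the quotient in \eqref{Lambda} over the dilations $w(sz,s^2t)$, $s>0$, gives a constant multiple of $\big((|Xw|_2^2+|Yw|_2^2)\,|w|_2\,|w|_3^{-3}\big)^{2/3}$. Hence Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}
Every nonnegative extremal of the Gagliardo--Nirenberg inequality
\[
|w|_3^3\le C\,\big(|Xw|_2^2+|Yw|_2^2\big)\,|w|_2,\qquad w\in S^1,
\]
is, after a left translation, a function of $|z|$ and $|t|$.
\end{corollary}

Our second result concerns the linearized equation
\begin{equation}\label{lin}
Lw:=-\Delta_\He w+w-2uw=0,\qquad w\in S^1 .
\end{equation}
Left translations are generated by the right-invariant fields
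\[
\wt X=\partial_x-2y\,\partial_t,\qquad \wt Y=\partial_y+2x\,\partial_t,\qquad \partial_t ,
\]
which commute with $\Delta_\He$. They produce three solutions of \eqref{lin}, and no other solution can break the symmetry.

\begin{theorem}\label{thm:kernel}
Let $p=2$ and let $u$ be a $G$-invariant ground state of \eqref{P}. Then the space of solutions of \eqref{lin} is
\[
\operatorname{span}\{\wt Xu,\ \wt Yu,\ \partial_tu\}\oplus\cK_G ,
\]
where $\cK_G$ is the space of $G$-invariant solutions. Moreover, $\partial_tu<0$ whenever $t>0$ and $z\neq0$.
\end{theorem}

This allows us to pass to nearby exponents, for which the proof of Theorem~\ref{thm:main} is not available.

\begin{theorem}\label{thm:near}
There is $\delta>0$ such that, if $|p-2|<\delta$, then every ground state of \eqref{P} is, after a left translation, a function of $|z|$ and $|t|$.
\end{theorem}

These results do not answer the question for the whole range $1<p<3$. They also leave open the symmetry of solutions which are not ground states, the uniqueness of the ground state, and whether $\cK_G=\{0\}$.

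Let us describe the proof of Theorem~\ref{thm:main}. In cylindrical coordinates $(r,\theta,t)$ the coefficients of $\Delta_\He$ depend only on $r$. We take the Fourier transform of a ground state in $(\theta,t)$ and replace it by its modulus. This does not increase $\|u\|$ and does not decrease $\int u^3$. The equality case shows that $u$ is invariant under an involution $(\theta,t)\mapsto(2\theta_0-\theta,\,2t_0-t)$. By left invariance, the same holds around \emph{every} vertical axis. All these involutions have a common fixed point, and together they generate a conjugate of $G$.

The inequality for $\int u^3$ is a form of the majorant property of Hardy and Littlewood \cite{HL}. Its use for ground states in $\R^N$, and the recovery of the phase from the equality case, are due to Lenzmann and Sok \cite{LS} and to Bugiera, Lenzmann and Sok \cite{BLS}. Passing from a sufficiently large family of reflections to rotational symmetry is familiar from \cite{Lopes,Maris}. What we add is the rearrangement along the orbits of the abelian group of rotations and vertical translations, with a freely moving axis. For Theorem~\ref{thm:kernel} there is one more difficulty: the quadratic forms of the successive angular modes are not ordered. We replace this ordering by an induction on the derivatives $(\wt X+i\wt Y)^mu$.

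\medskip

Section~\ref{sec:pre} collects the notation and the basic properties of ground states. Theorem~\ref{thm:main} is proved in Section~\ref{sec:symm}, Theorem~\ref{thm:kernel} in Section~\ref{sec:lin}, and Theorem~\ref{thm:near} in Section~\ref{sec:near}.

\section{Notation and preliminary results}\label{sec:pre}

Integrals over $\He$ are taken with respect to Lebesgue measure. Left translations and the elements of $G$ are affine maps of $\R^3$ which preserve this measure and the norm $\|\cdot\|$. The space $S^1$ embeds continuously in $L^q(\He)$ for $2\le q\le4$, and compactly in $L^q_{loc}(\He)$ for $q<4$ (see \cite{FS,Folland}). Functions are real-valued, except in Sections~\ref{sec:fourier} and~\ref{sec:lin}, where we also use the complexification of $S^1$.

\subsection{Ground states}

The next two lemmas are standard, and we only recall the arguments.

\begin{lemma}\label{lem:compact}
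Let $1<p<3$, $q=p+1$, and let $(w_n)\subset S^1$ satisfy $|w_n|_q=1$ and $\|w_n\|^2\to\Lambda_p$. Then, after left translations, a subsequence converges in $S^1$.
\end{lemma}

\begin{proof}
Cover $\He$ by left translates $B_j$ of a fixed Kor\'anyi ball, in such a way that the doubled balls have bounded overlap. Applying the Sobolev inequality to cut-offs of $w_n$ and summing, we get
\[
1=|w_n|_q^q\le C\,\|w_n\|^2\,\sup_j\Big(\int_{B_j}|w_n|^q\Big)^{1-2/q}.
\]
So, after translations and along a subsequence, $w_n\to w\neq0$ weakly in $S^1$ and a.e. Let $a=|w|_q^q\in(0,1]$. By the Brezis--Lieb lemma \cite{BL},
\[
\Lambda_p=\|w\|^2+\lim_{n\to\infty}\|w_n-w\|^2\ge\Lambda_p\big(a^{2/q}+(1-a)^{2/q}\big).
\]
Hence $a=1$. Then $\|w\|^2\ge\Lambda_p$, and so $\|w_n-w\|\to0$.
\end{proof}

\begin{lemma}\label{lem:reg}
Let $u\ge0$ attain $\Lambda_2$ and satisfy $\|u\|^2=|u|_3^3$. Then $u$ is a ground state of \eqref{P} with $p=2$, and it belongs to the Schwartz class of $\R^3$.
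\end{lemma}

\begin{proof}
The function $u$ solves $-\Delta_\He u=(u-1)u$ weakly, and $u\in L^4(\He)$. The local boundedness estimate and the Harnack inequality \cite{CDG} show that $u$ is positive and bounded and that it tends to $0$ at infinity. By the interior estimates in \cite{Folland}, $u$ is smooth and all its left-invariant derivatives are bounded.

The function $\rho=(1+|z|^4+t^2)^{1/4}$ has bounded horizontal derivatives of first and second order. Thus $(-\Delta_\He+\frac12)e^{-\eps\rho}\ge0$ for small $\eps>0$. Since $(-\Delta_\He+\frac12)u\le0$ outside a compact set, the maximum principle gives $u\le Ce^{-\eps\rho}$. Applying the interior estimates to the linear equation $\Delta_\He u=(1-u)u$ on left translates of a fixed ball, we obtain the same decay for every left-invariant derivative of $u$. Euclidean derivatives are combinations of these with polynomial coefficients.
\end{proof}

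Every ground state with $p=2$ satisfies the assumptions of Lemma~\ref{lem:reg}. For such a ground state we set
\[
\cB(w,w):=\|w\|^2-2\int_\He u\,|w|^2 ,
\]
and we also write $\cB$ for the associated Hermitian form.

\begin{lemma}\label{lem:index}
If $w\in S^1$ and $\int_\He u^2w=0$, then $\cB(w,w)\ge0$.
\end{lemma}

\begin{proof}
It suffices to consider real $w$. By the equation, $w$ is orthogonal to $u$ in $S^1$. Therefore
\[
\|u+\eps w\|^2=\|u\|^2+\eps^2\|w\|^2,\qquad
|u+\eps w|_3^3\ge\int_\He(u+\eps w)^3=\|u\|^2+3\eps^2\int_\He uw^2+O(\eps^3).
\]
Insert these in \eqref{Lambda} and compare the terms of order $\eps^2$.
\end{proof}

\subsection{The Fourier rearrangement}\label{sec:fourier}

Write $z=re^{i\theta}$. For $r>0$,
\begin{equation}\label{frame}
\cos\theta\,X+\sin\theta\,Y=\partial_r,\qquad -\sin\theta\,X+\cos\theta\,Y=\frac1r\,\partial_\theta-2r\,\partial_t .
\end{equation}
Let $\Gamma=\Z\times\R$, with elements $k=(m,\lambda)$. Let $dk$ be $(2\pi)^{-2}$ times the product of counting measure and Lebesgue measure. We define
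\[
\wh w(r,k):=\int_0^{2\pi}\!\!\int_\R w(r,\theta,t)\,e^{-i(m\theta+\lambda t)}\,dt\,d\theta .
\]
This transform extends to a unitary map from $L^2(\He)$ onto $L^2\big((0,\infty)\times\Gamma,\ r\,dr\,dk\big)$. It turns products into convolutions in $k$, which we denote by $*$. It turns $-\Delta_\He+1$ into the family of operators
\[
A_k:=-\partial_r^2-\frac1r\,\partial_r+W_k(r),\qquad W_k(r):=1+\Big(\frac mr-2\lambda r\Big)^2 .
\]
We shall use the following form of the strong maximum principle for ordinary differential operators:
\begin{equation}\label{smp}
f\ge0,\quad A_kf\ge0,\quad f\not\equiv0\ \text{ on }(0,\infty)\qquad\Longrightarrow\qquad f>0\ \text{ on }(0,\infty).
\end{equation}

\begin{lemma}\label{lem:plancherel}
A function $w\in L^2(\He)$ belongs to $S^1$ if and only if $\wh w$ has a weak derivative $\partial_r\wh w$ on $\{r>0\}$ and the right-hand side of
\begin{equation}\label{norm}
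\|w\|^2=\int_\Gamma\int_0^\infty\big(|\partial_r\wh w|^2+W_k|\wh w|^2\big)\,r\,dr\,dk
\end{equation}
is finite. In that case \eqref{norm} holds.
\end{lemma}

\begin{proof}
By \eqref{frame} and Plancherel's theorem, the stated condition says that the distributions $Xw$ and $Yw$ are square integrable on $\{z\neq0\}$, and it gives \eqref{norm}. It remains to see that the axis is removable. Let $\chi_\eps=\chi(|z|/\eps)$, where $\chi$ is smooth, vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. For each test function $\varphi$, the norms $|\varphi\,X\chi_\eps|_2$ are bounded as $\eps\to0$. Hence
\[
\Big|\int_\He w\,\varphi\,X\chi_\eps\Big|\le C\Big(\int_{\{|z|<2\eps\}}|w|^2\Big)^{1/2}\to0 ,
\]
and likewise for $Y$.
\end{proof}

\begin{definition}
For $w\in L^2(\He)$, we let $w^\sharp\in L^2(\He)$ be the function whose transform is $|\wh w|$.
\end{definition}

Since $|\partial_r|\wh w||\le|\partial_r\wh w|$, Lemma~\ref{lem:plancherel} shows that $w^\sharp\in S^1$ whenever $w\in S^1$, and that
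\begin{equation}\label{deficit}
\|w\|^2-\|w^\sharp\|^2=\int_\Gamma\int_0^\infty\big(|\partial_r\wh w|^2-|\partial_r|\wh w||^2\big)\,r\,dr\,dk\ \ge0 .
\end{equation}
If $w$ is real, then $|\wh w|$ is even in $k$. In that case $w^\sharp$ is real and
\begin{equation}\label{even}
w^\sharp(r,-\theta,-t)=w^\sharp(r,\theta,t).
\end{equation}

\section{Symmetry in the quadratic case}\label{sec:symm}

In this section $p=2$. We first work around the axis $\{z=0\}$, with a ground state in an arbitrary position, and then we move the axis.

\subsection{Rearrangement of a ground state}

\begin{proposition}\label{prop:phase}
Let $u$ be a ground state. Then $u^\sharp$ is a ground state, and there are $\theta_0,t_0\in\R$ such that
\begin{equation}\label{shift}
u(r,\theta,t)=u^\sharp(r,\theta-\theta_0,t-t_0).
\end{equation}
Moreover, $\wh u(r,0,\lambda)\neq0$ for all $r>0$ and $\lambda\in\R$.
\end{proposition}

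\begin{proof}
Let $v:=u^\sharp$.

\medskip
\emph{Step 1. The function $v$ is a ground state.}

By Lemma~\ref{lem:reg}, $\wh u$ is continuous and decays faster than any power of $1+r+|k|$. So for $w=u$ and for $w=v$ we have the absolutely convergent formula
\begin{equation}\label{cubic}
\int_\He w^3=\int_0^\infty\!\!\int_\Gamma\int_\Gamma \wh w(r,k)\,\wh w(r,k')\,\overline{\wh w(r,k+k')}\;dk\,dk'\,r\,dr .
\end{equation}
Since $u>0$, it follows that
\[
|u|_3^3=\int_\He u^3\le\int_\He v^3\le|v|_3^3 .
\]
On the other hand, $\|v\|\le\|u\|$ by \eqref{deficit}. As $u$ attains $\Lambda_2$, all these inequalities are equalities:
\begin{equation}\label{equal}
\|v\|=\|u\|,\qquad \int_\He u^3=\int_\He v^3=|v|_3^3 .
\end{equation}
In particular $v\ge0$. By Lemma~\ref{lem:reg}, $v$ is a ground state in the Schwartz class. Thus $\wh v=|\wh u|$ everywhere, and
\begin{equation}\label{ode}
A_k\,\wh v(\cdot,k)=(\wh v*\wh v)(\cdot,k)\ge0\qquad\text{ for every }k\in\Gamma .
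\end{equation}

\medskip
\emph{Step 2. The set $\Sigma:=\{k\in\Gamma:\ \wh v(\cdot,k)\not\equiv0\}$ is equal to $d\,\Z\times\R$ for some integer $d\ge0$.}

By \eqref{smp} and \eqref{ode}, $\wh v>0$ on $(0,\infty)\times\Sigma$. The set $\Sigma$ is open and symmetric, and it contains $0$ because $v>0$. Let $k,k'\in\Sigma$. For fixed $r>0$, the function $\ell\mapsto\wh v(r,\ell)\,\wh v(r,k+k'-\ell)$ is continuous, nonnegative, and positive at $\ell=k$. Hence $(\wh v*\wh v)(r,k+k')>0$, and $k+k'\in\Sigma$ by \eqref{ode}. So $\Sigma$ is an open subgroup of $\Z\times\R$, which proves the claim. The last assertion of the proposition follows as well.

\medskip
\emph{Step 3. The phase of $\wh u$ is a character of $\Sigma$.}

On $(0,\infty)\times\Sigma$ we can write $\wh u=\omega\,\wh v$, where $|\omega|=1$ and both $\omega$ and $\partial_r\omega$ are continuous. There,
\[
|\partial_r\wh u|^2-|\partial_r\wh v|^2=\wh v^{\,2}\,|\partial_r\omega|^2 .
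\]
By \eqref{deficit} and \eqref{equal}, $\omega$ does not depend on $r$. Next, \eqref{cubic} and \eqref{equal} give
\[
\int_0^\infty\!\!\int_\Sigma\int_\Sigma \wh v(r,k)\,\wh v(r,k')\,\wh v(r,k+k')\,\Big(1-\operatorname{Re}\big[\omega(k)\,\omega(k')\,\overline{\omega(k+k')}\big]\Big)\,dk\,dk'\,r\,dr=0 .
\]
The integrand is continuous and nonnegative, and its first three factors are positive. Therefore $\omega(k+k')=\omega(k)\,\omega(k')$ for all $k,k'\in\Sigma$. A continuous character of $d\,\Z\times\R$ has the form $\omega(m,\lambda)=e^{-i(m\theta_0+\lambda t_0)}$. Since $\wh u$ and $\wh v$ vanish for $k\notin\Sigma$, we obtain \eqref{shift}.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

For $\beta\in\R$, let $\sigma_\beta(z,t):=(e^{2i\beta}\bar z,-t)$. This is an automorphism of $\He$. For $g\in\He$, let $\tau_g(\xi):=g\cdot\xi$. By \eqref{even} and \eqref{shift}, every ground state is invariant under a map of the form
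\begin{equation}\label{involution}
\tau_{(0,2t_0)}\circ\sigma_{\theta_0}:\ (z,t)\mapsto(e^{2i\theta_0}\bar z,\ 2t_0-t).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1. Choice of the centre.}

The function $\phi:=\max\{u-\frac12|u|_\infty,0\}$ is continuous, compactly supported and not identically zero. Let $b:=\int_\He\xi\,\phi\big/\int_\He\phi\in\R^3$ be its barycentre. Left translations are affine and preserve the measure. So, after replacing $u$ by $u\circ\tau_b$, we may assume that $b=0$. Then every affine measure-preserving map which leaves $u$ invariant fixes the origin.

\medskip
\emph{Step 2. We show that $u\circ\sigma_\beta=u$ for every $\beta\in\R$.}

Let $g:=(e^{i\beta},0)$. The function $u\circ\tau_g$ is a ground state, so it is invariant under a map of the form \eqref{involution}. Hence $u$ is invariant under
\[
\iota:=\tau_g\circ\tau_{(0,2t_0)}\circ\sigma_{\theta_0}\circ\tau_g^{-1}.
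\]
Since $\sigma_{\theta_0}$ is an automorphism, $\iota=\tau_h\circ\sigma_{\theta_0}$ for some $h\in\He$. By Step~1, $h=\iota(0)=0$. Thus $\iota=\sigma_{\theta_0}$.

By its definition, $\iota$ maps the vertical line $\{z=e^{i\beta}\}$ to itself. This means that $e^{2i\theta_0}e^{-i\beta}=e^{i\beta}$, and so $\sigma_{\theta_0}=\sigma_\beta$.

\medskip
The maps $\sigma_\beta$, $\beta\in\R$, generate $G$. Therefore $u$ is $G$-invariant.
\end{proof}

\begin{remark}
The exponent enters through \eqref{cubic}, which requires $p+1$ to be an integer. On the Heisenberg group of dimension $2n+1$ the subcritical range is $1<p<1+\frac2n$. So $(n,p)=(1,2)$ is the only subcritical case with an integer exponent.
\end{remark}

\section{The linearized problem}\label{sec:lin}

In this section $p=2$ and $u$ is a $G$-invariant ground state. Then $\wh u(r,m,\lambda)=0$ for $m\neq0$. The function $\wh u(r,0,\lambda)$ is real and continuous, it is positive at $\lambda=0$, and it does not vanish for $r>0$ by Proposition~\ref{prop:phase}. Hence
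\begin{equation}\label{positive}
\wh u(r,0,\lambda)>0\qquad\text{ for all }r>0,\ \lambda\in\R .
\end{equation}

For $m\in\Z$, let $V_m$ be the space of complex functions in $S^1$ of the form $e^{im\theta}f(r,t)$. These spaces are mutually orthogonal in $S^1$ and with respect to $\cB$. So the complexified space $\cK$ of solutions of \eqref{lin} is the closed direct sum of the spaces $\cK_m:=\cK\cap V_m$, and $\cK_{-m}=\overline{\cK_m}$. For $w\in V_m$, an inequality such as $\wh w>0$ refers to the function $\wh w(\cdot,m,\cdot)$ and is meant almost everywhere.

\subsection{Positivity in the angular modes}

Let $m\ge1$. By Lemma~\ref{lem:index}, $\cB$ is nonnegative on $V_m$. Consequently,
\begin{equation}\label{null}
\cK_m=\{w\in V_m:\ \cB(w,w)=0\}.
\end{equation}
By Plancherel's theorem,
\[
\int_\He u\,|w|^2=\int_0^\infty\!\!\int_\Gamma\int_\Gamma\wh u(r,k-k')\,\wh w(r,k')\,\overline{\wh w(r,k)}\;dk'\,dk\,r\,dr .
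\]
Together with \eqref{deficit} and \eqref{positive}, this shows that
\begin{equation}\label{Bsharp}
w^\sharp\in V_m\quad\text{ and }\quad\cB(w^\sharp,w^\sharp)\le\cB(w,w)\qquad\text{ for all }w\in V_m .
\end{equation}

\begin{lemma}\label{lem:PF}
Let $m\ge1$.
\begin{itemize}
\item[(i)] If $\cK_m\neq\{0\}$, then $\cK_m$ is spanned by a function $\varphi$ with $\wh\varphi>0$.
\item[(ii)] Assume that $\cK_m=\{0\}$. If $w\in V_m$ solves $Lw=F$, with $F\in L^2(\He)$ and $\wh F\ge0$, then $\wh w\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\varphi\in\cK_m\setminus\{0\}$ satisfy $\wh\varphi\ge0$. For a.e.\ $\lambda$, with $k=(m,\lambda)$, we have
\[
A_k\,\wh\varphi(\cdot,k)=2\,(\wh u*\wh\varphi)(\cdot,k)\ge0 .
\]
By \eqref{positive}, the right-hand side is positive at every $r>0$ for which $\wh\varphi(r,m,\cdot)$ is not the zero function. These $r$ form a set of positive measure. So \eqref{smp} gives $\wh\varphi>0$.

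The transformed equation has real coefficients, so $\cK_m$ is spanned by functions with real transform. Let $w$ be such a function. By \eqref{null} and \eqref{Bsharp}, $w^\sharp\in\cK_m$. The functions $w^\sharp\pm w$ belong to $\cK_m$ and have nonnegative transforms. By the first paragraph, each of these transforms is either zero or positive. Hence $\wh w>0$ or $\wh w<0$, unless $w=0$. Two functions with this property cannot be orthogonal in $L^2(\He)$, so $\dim\cK_m=1$.

(ii) For $\psi\in V_m$, let $J(\psi):=\cB(\psi,\psi)-2\operatorname{Re}\int_\He F\,\overline\psi$. Then $J(\psi)-J(w)=\cB(\psi-w,\psi-w)$. By \eqref{null}, this is positive unless $\psi=w$. On the other hand, \eqref{Bsharp} and $\wh F\ge0$ give $J(w^\sharp)\le J(w)$. Therefore $w=w^\sharp$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:kernel}}

\begin{proof}[Proof of Theorem~\ref{thm:kernel}]
Consider the right-invariant field
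\[
Z:=-(\wt X+i\wt Y)=-e^{i\theta}\Big(\partial_r+\frac ir\,\partial_\theta+2ir\,\partial_t\Big),
\]
and let $w_m:=Z^mu$ for $m\ge1$. By Lemma~\ref{lem:reg}, $w_m$ is a Schwartz function, and $w_m\in V_m$. The field $Z$ commutes with $\Delta_\He$. Applying $Z^m$ to \eqref{P} and using the Leibniz rule, we find
\begin{equation}\label{ladder}
Lw_1=0,\qquad Lw_m=F_m:=\sum_{j=1}^{m-1}\binom mj\,w_j\,w_{m-j}\quad\text{ for }m\ge2 .
\end{equation}

\medskip
\emph{Step 1. We show that $\cK_1=\C\,w_1$ and $\wh{w_1}>0$.}

Write $U(r,\lambda):=\wh u(r,0,\lambda)$. Then
\[
\wh{w_1}(r,1,\lambda)=-\partial_rU+2\lambda r\,U ,
\]
which is real. For each $\lambda>0$ this function is positive at some $r$, because $U(\cdot,\lambda)$ is positive and tends to $0$ at infinity. By continuity, it is positive on an open set. The claim follows from \eqref{ladder} and Lemma~\ref{lem:PF}(i).

\medskip
\emph{Step 2. We show that $\cK_m=\{0\}$ for $m\ge2$.}

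We prove by induction on $m\ge2$ that $\cK_m=\{0\}$, that $\wh{w_m}\ge0$, and that $w_m\neq0$. By Step~1 and the inductive assumption,
\[
\wh{F_m}=\sum_{j=1}^{m-1}\binom mj\,\wh{w_j}*\wh{w_{m-j}}\ge0 .
\]
Moreover $F_m\neq0$, because $\wh{w_1}>0$ and $w_{m-1}\neq0$. If $\cK_m\neq\{0\}$, let $\varphi$ be as in Lemma~\ref{lem:PF}(i). Then
\[
0=\cB(w_m,\varphi)=\int_\He F_m\,\overline\varphi=\int_\Gamma\int_0^\infty\wh{F_m}\,\wh\varphi\;r\,dr\,dk>0,
\]
a contradiction. Hence $\cK_m=\{0\}$, and Lemma~\ref{lem:PF}(ii) gives $\wh{w_m}\ge0$. Finally, $w_m\neq0$ because $F_m\neq0$.

\medskip
\emph{Step 3. The elements of $\cK_0$ which are odd in $t$ are the multiples of $\partial_tu$.}

For $w\in V_0$ we have $|Xw|^2+|Yw|^2=|\partial_rw|^2+4r^2|\partial_tw|^2$, by \eqref{frame}. So the even and the odd part in $t$ of an element of $\cK_0$ belong to $\cK_0$. By Lemma~\ref{lem:index}, $\cB$ is nonnegative on the odd functions in $V_0$.

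Let $w\in\cK_0\setminus\{0\}$ be real and odd in $t$. The odd function $|w|\operatorname{sign}t$ belongs to $V_0$, and $\cB$ vanishes on it. Hence it also belongs to $\cK_0$. Thus $w$ and $|w|$ both solve
\[
-\partial_r^2f-\frac1r\,\partial_rf-4r^2\partial_t^2f+(1-2u)f=0\qquad\text{ in }\{r>0,\ t>0\}.
\]
This equation is locally uniformly elliptic. By the strong maximum principle, $w$ has a strict sign in this quadrant. Two such functions cannot be orthogonal in $L^2(\He)$, so the odd part of $\cK_0$ has dimension at most one. It contains $\partial_tu\neq0$. Since $u$ is positive and decays, $\partial_tu<0$ in the quadrant.

\medskip
The even part of $\cK_0$ is the complexification of $\cK_G$. By Step~1, $\cK_1\oplus\cK_{-1}$ is spanned by $\wt Xu$ and $\wt Yu$. Together with Steps~2 and~3, this proves the theorem.
\end{proof}

\section{Symmetry for exponents close to two}\label{sec:near}

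\subsection{Convergence}

\begin{lemma}\label{lem:conv}
Let $p_n\to2$ and let $u_n$ be a ground state of \eqref{P} with $p=p_n$. After left translations and along a subsequence, $u_n\to u$ in $S^1$, where $u$ is a $G$-invariant ground state for $p=2$. Moreover, the translations can be chosen so that, for $n$ large, $u_n$ is orthogonal in $L^2(\He)$ to
\[
E:=\operatorname{span}\{\wt Xu,\ \wt Yu,\ \partial_tu\}.
\]
\end{lemma}

\begin{proof}
Let $q_n:=p_n+1$. For $s\ge0$ and $n$ large, $|s^{q_n}-s^3|\le C\,|q_n-3|\,(s^2+s^4)$. Hence $|w|_{q_n}^{q_n}-|w|_3^3\to0$, uniformly for $w$ in bounded subsets of $S^1$. Testing \eqref{Lambda} with a fixed minimizer for $\Lambda_2$ gives $\limsup_n\Lambda_{p_n}\le\Lambda_2$. The functions $u_n/|u_n|_{q_n}$ are therefore bounded in $S^1$, and their $L^3$-norms tend to $1$. It follows that $\Lambda_{p_n}\to\Lambda_2$ and that $u_n/|u_n|_3$ is a minimizing sequence for $\Lambda_2$. Also,
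\[
\|u_n\|^2=\Lambda_{p_n}^{(p_n+1)/(p_n-1)}\to\Lambda_2^3 .
\]
By Lemmas~\ref{lem:compact} and~\ref{lem:reg}, after translations a subsequence converges in $S^1$ to a ground state $u$ for $p=2$. By Theorem~\ref{thm:main}, we may assume that $u$ is $G$-invariant.

Let $(\eta_1,\eta_2,\eta_3):=(\wt Xu,\wt Yu,\partial_tu)$. These are linearly independent Schwartz functions. Define $\Phi_n:\He\to\R^3$ by
\[
\Phi_n(g)_j:=\int_\He u_n(g\cdot\xi)\,\eta_j(\xi)\,d\xi=\int_\He u_n(\xi)\,\eta_j(g^{-1}\cdot\xi)\,d\xi ,
\]
and define $\Phi$ in the same way with $u$ in place of $u_n$. Then $\Phi_n\to\Phi$ in $C^1$ near the origin. We have $\Phi(0)=0$, and $D\Phi(0)$ is the Gram matrix of $\eta_1,\eta_2,\eta_3$, which is invertible. So there are $g_n\to0$ with $\Phi_n(g_n)=0$ for $n$ large. The functions $u_n\circ\tau_{g_n}$ have the required properties.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:near}}

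\begin{proof}[Proof of Theorem~\ref{thm:near}]
Suppose that there are $p_n\to2$ and corresponding ground states $u_n$, none of whose left translates is $G$-invariant. We normalize them as in Lemma~\ref{lem:conv}, choose $\gamma_n\in G$ with $u_n\circ\gamma_n\neq u_n$, and set
\[
v_n:=\frac{u_n-u_n\circ\gamma_n}{\|u_n-u_n\circ\gamma_n\|}.
\]
Let $Pw:=\int_Gw\circ\gamma\,d\gamma$ be the average over $G$. The space $E$ is invariant under $G$. Hence
\begin{equation}\label{orth}
Pv_n=0\qquad\text{ and }\qquad v_n\perp E\ \text{ in }L^2(\He).
\end{equation}
Subtracting the equations for $u_n$ and $u_n\circ\gamma_n$, we obtain
\begin{equation}\label{diff}
-\Delta_\He v_n+v_n=c_nv_n,\qquad c_n:=p_n\int_0^1\big(s\,u_n+(1-s)\,u_n\circ\gamma_n\big)^{p_n-1}\,ds .
\end{equation}

Both $u_n$ and $u_n\circ\gamma_n$ converge to $u$ in $L^2(\He)\cap L^4(\He)$. Along a subsequence they converge a.e.\ and are bounded by a fixed function $h\in L^2(\He)\cap L^4(\He)$. For $n$ large we have $2\le3(p_n-1)\le4$, so $c_n^3\le C(h^2+h^4)$. By dominated convergence, $c_n\to2u$ in $L^3(\He)$.

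Passing to a further subsequence, $v_n\to v$ weakly in $S^1$ and a.e., and so $v_n^2\to v^2$ weakly in $L^{3/2}(\He)$. Testing \eqref{diff} with $v_n$ gives
\[
1=\int_\He c_nv_n^2\ \to\ 2\int_\He u\,v^2 .
\]
Thus $v\neq0$. Passing to the limit in \eqref{diff}, we see that $v$ solves \eqref{lin}.

By Theorem~\ref{thm:kernel}, $v=e+v_G$ with $e\in E$ and $v_G\in\cK_G$. The average $P$ vanishes on $E$ and is the identity on $\cK_G$. So the first condition in \eqref{orth} gives $v_G=0$, and the second gives $e=0$. This contradicts $v\neq0$.
\end{proof}

\end{document}
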